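\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{construction}[thm]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbf C}}
\newcommand{\Oo}{{\mathcal O}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\Fhat}{\widehat{\mathcal F}}
\newcommand{\CM}{\mathfrak{CM}}
\newcommand{\HCM}{\mathfrak{HCM}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\Enat}{E^{\natural}}
\newcommand{\Enatbar}{\overline{E}{}^{\natural}}
\newcommand{\Ei}{E_\infty}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
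\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Bun}{Bun}

\begin{document}

\title{Calogero-Moser Flows and the Liouville Form}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
The Calogero-Moser (CM) particle systems can be realized as Hitchin systems on a cubic curve $E$ \cite{Kr,Ne}, and hence in terms of sheaves on spectral curves. Ben-Zvi and Nevins \cite{BN1}, extending the theory of tangential covers of Treibich and Verdier \cite{TV}, carried this out for particles whose spins lie in an arbitrary torsion sheaf $T$. Their main theorem says that the CM hamiltonians move a spectral sheaf by {\em tweaking} it, that is, by regluing it along the section at infinity of a ruled surface. This description is one half of their correspondence between CM particles and solutions of the KP hierarchy \cite{BN3}.

We give a short, self-contained proof of this theorem, for all cubic curves and all framings, and in families. The idea is to follow the Liouville one-form $\lambda$ under a tweaking. It changes by
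\begin{equation}\label{slogan}
\lambda\;\longmapsto\;\lambda-\ep\, dH+(\text{exact form}),\qquad \ep^2=0,
\end{equation}
where $H$ is a CM hamiltonian, and the exterior derivative of \eqref{slogan} is Hamilton's equation.

Section \ref{review} recalls the definitions, Section \ref{sheaves} identifies the two phase spaces, and Section \ref{flows} identifies the flows.

\subsection{Spectral Sheaves and Higgs Bundles}
The hamiltonians are functions on a stack $\HCM_n(E,T)$ of framed Higgs bundles. The tweakings are vector fields on a stack $\CM_n(E,T)$ of sheaves on a ruled surface $\Enatbar$, framed along a section $\Ei$. In Section \ref{sheaves} we prove that these stacks agree, which is \cite[Theorem 1.1]{BN1}.

\begin{thm}[Theorem \ref{iso}]
Direct image to $E$ gives an isomorphism $\CM_n(E,T)\to\HCM_n(E,T)$.
\end{thm}

\subsection{Flows on Spectral Sheaves}
Each point $x$ of the support of $T$ carries hamiltonians $H_{i,x}$, $i\geq0$, and a coordinate $t_x$ on the nearby fibers of $\Enatbar$. Our goal is the following result \cite[Theorems 1.3 and 5.10]{BN1}.

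\begin{thm}[Theorem \ref{main}]
Let $E$ be a smooth, nodal or cuspidal cubic, and $T$ any torsion sheaf on its smooth locus.
\begin{enumerate}
\item The hamiltonian vector field of $H_{i,x}$ is the tweaking by $t_x^i$. In particular, the elliptic, trigonometric and rational spin CM flows are tweaking flows.
\item For simple framing, these vector fields span all tweakings along $\Ei$.
\end{enumerate}
\end{thm}

Part (1) rests on two observations. First, $1+\ep t_x^i$ identifies the tweaked sheaf with the original one over the whole formal disc at $x$. So the local matrices of the Higgs field $\eta$ and of the spins do not move, and only the gluing of the bundle changes (Lemma \ref{local}). Second, the change of gluing commutes with $\eta$, so that \eqref{slogan} is an integration by parts (Lemma \ref{parts}). Part (2) comes down to the fact that an endomorphism of a line is a scalar.

\subsection{Relation to Earlier Work}
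The proof in \cite{BN1} first treats Hitchin systems. It computes the duals of the Hitchin bases, and solves Hamilton's equations on the cotangent bundle of the space of bundles with infinite level structure. The answer is then extended to singular cubics and carried over to $\Enatbar$ by a birational map from $T^*E$. Penciak \cite{Pe} develops the analogous picture for Ruijsenaars-Schneider systems.

The two observations above replace all of these steps. They also account directly for the spins, and for components of the spectral curve lying in fibers (Remark \ref{vertical}). The theorem on Hitchin flows \cite[Theorem 1.2]{BN1} is no longer an ingredient; we recover it as Corollary \ref{hitchin}.

For the isomorphism of phase spaces, \cite{BN1} quotes a Koszul duality theorem from unpublished work of Katzarkov, Orlov and Pantev. A derived version over smooth curves is proved in \cite{BN2}. We prove the case we need directly, but the ideas of Section \ref{sheaves} are not new. The method is Beilinson's resolution of the diagonal \cite{Be}, which underlies those works (see also \cite[Section 2]{Ra}), and the recipe for the spins is that of \cite{BN1}.

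That Hitchin flows reglue a bundle by powers of the Higgs field is their classical Lax form; see \cite{DM,BN1}, and \cite[Section 3]{Ba} for an analytic treatment. Recognizing a hamiltonian from its effect on $\lambda$ is the method of Poincar\'e and Cartan \cite[Chapter 9]{Ar}. For smooth spectral curves, the compatibility of $\lambda$ with tensor products of line bundles is used by Bezrukavnikov and Braverman \cite{BB}.

\section{Review of Framed Calogero-Moser Systems}\label{review}
In this section we recall the objects introduced in \cite{BN1} and write down the symplectic form.

Families are taken over finitely generated $\C$-algebras $R$, and the factor $\Spec R$ is omitted from the notation. We use the standard fiberwise criteria for coherent sheaves \cite[\S22]{Mat}. A fiberwise injective map to an $R$-flat sheaf is injective with $R$-flat cokernel, and an $R$-flat, fiberwise locally free sheaf is locally free.

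\subsection{Cubic Curves and the Surface $\Enat$}
Let $E$ be an integral projective curve of arithmetic genus one, with a smooth basepoint $b$ and a fixed nonzero invariant differential. At a smooth point $x$, let $z$ be the formal coordinate having this differential, and let $\Res_x$ denote the coefficient of $z^{-1}$. Let $\zeta_b\in z^{-1}+\C[[z]]$ be the expansion of the Weierstrass $\zeta$-function or of its degeneration; any series of this form will do. Put $\zeta_x=0$ for $x\neq b$.

The affine line bundle $\Enat\to E$ has a coordinate $\kappa$ over $E\setminus b$. Its local {\em fiber coordinates} are the functions $t=\kappa+c$, where $c$ is a local function on $E$ that is regular except for the polar part $z^{-1}$ at $b$. Thus any two fiber coordinates differ by a regular function on the base. Over the formal disc at $x$ we use
$$t_x=\kappa+\zeta_x.$$
Adding the section $\Ei=\{t=\infty\}\cong E$ gives a $\mathbf P^1$-bundle $p:\Enatbar\to E$.

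Fix a torsion coherent sheaf $T$ supported on a finite set $S$ of smooth points. Put $\Sigma=S\cup\{b\}$, and let $U$ be the affine curve $E\setminus\Sigma$. Finally, $\Bun_n^{ss}(E)$ is the stack of semistable bundles of rank $n$ and degree zero which, if $E$ is singular, become trivial on its normalization.

\subsection{Framed Higgs Bundles}
\begin{defn}
The stack $\HCM_n(E,T)$ classifies bundles $W\in\Bun_n^{ss}(E)$ with maps
$$\eta:W\to W(*\Sigma),\qquad u:T\to W(*\Sigma)/W,\qquad v:W\to T$$
such that, at every $x\in\Sigma$,\footnote{The signs are those of \cite[Definitions 4.3 and 4.5]{BN1}, with twisted Higgs field $\eta+\zeta$. The convention of \cite[Definition 3.3]{BN1} is obtained by replacing $\eta$ with $-\eta$.}
\begin{equation}\label{moment}
\eta+\zeta_x=uv\quad\text{as maps } W\to W(*x)/W.
\end{equation}
The {\em framed CM hamiltonians} are
$$H_{i,x}=\tfrac1{i+1}\Res_x\Tr(\eta+\zeta_x)^{i+1},\qquad x\in S,\ i\geq 0.$$
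\end{defn}

The framing $T=\Oo_b^k$ gives the completed $k$-spin CM system. For example, on a smooth cubic take $W=\bigoplus\Oo(q_i-b)$ with distinct $q_i$. Then $\eta$ has constant diagonal entries $p_i$ and off-diagonal residues $f_{ij}$, and
$$H_{2,b}=\sum_i p_i^2-\sum_{i\neq j}f_{ij}f_{ji}\,\wp(q_i-q_j).$$
The framing is called {\em simple} if $T=\bigoplus_{x\in S}\Oo_x$ has length one at each point of $S$.

\subsection{The Liouville Form}
Consider a family $(W,\eta,u,v)$ over $R$. From now on $d$ is the de Rham differential of the base, applied coefficientwise to Laurent series.

After shrinking $\Spec R$, choose a frame $e_x$ of $W$ over $R[[z]]$ at each $x\in\Sigma$. Choose also a connection $\nabla:W|_U\to W|_U\otimes_R\Omega^1_R$ in the directions of the base. One exists because $W|_U$ is a summand of a free module. In the frame $e_x$ we write $\nabla=d+\alpha_x$, and regard $\eta$, $u$ and $v$ as matrices. Set
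\begin{equation}\label{liouville}
\lambda=\sum_{x\in\Sigma}\Res_x\Tr\big(\eta\,\alpha_x+du\circ v\big)\in\Omega^1_R,
\qquad \omega=d\lambda.
\end{equation}

By the residue theorem, $\lambda$ does not depend on $\nabla$. A change of frame $e_x\mapsto e_x\gamma$ replaces $\eta,u,v,\alpha_x$ by $\gamma^{-1}\eta\gamma$, $\gamma^{-1}u$, $v\gamma$ and
$$\alpha_x^\gamma=\gamma^{-1}\alpha_x\gamma+\gamma^{-1}d\gamma .$$
It therefore adds $\Res_x\Tr\big((\eta-uv)\,d\gamma\,\gamma^{-1}\big)$ to $\lambda$. By \eqref{moment}, this is $0$ for $x\neq b$ and $-d\log\det\gamma(0)$ for $x=b$. So $\omega$ is a well-defined two-form on $\HCM_n(E,T)$.

This is the usual symplectic form. Indeed, let $D$ be an effective divisor with support $\Sigma$ whose ideal kills $T$. Let $\Bun_n^{ss}(E,D)$ classify bundles trivialized along $D$, and put
$$P=T^*\Big(\Bun^{ss}_n(E,D)\times\Hom\big(T,\Oo(D)^n/\Oo^n\big)\Big).$$
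Its cotangent coordinates are $\eta$ and $v$, via the residue pairing \cite{Hi,Ma}. The $\alpha_x$ represent the Kodaira-Spencer class of the family of bundles, so \eqref{liouville} is the tautological one-form of $P$. The change of frame formula shows that the polar part of $\eta-uv$ is the moment map for $GL_n(\Oo_D)$, and \eqref{moment} sets it equal to a central element. Thus $(\HCM_n(E,T),\omega)$ is a hamiltonian reduction of $P$. For $T=\Oo_b^k$ and $D=b$ it is the reduction written out in \cite[Definition 3.3]{BN1}.

The hamiltonian vector field $X$ of $H=H_{i,x}$ is characterized by $\iota_X\omega=-dH$. This requires no smoothness. The conormal sheaf of the level set \eqref{moment} is generated by the components of the moment map, so any solution on the level set differs from the hamiltonian vector field on $P$ by an infinitesimal change of frames.

A vector field $X$ extends each family over $R$ to a family over $R[\ep]$, $\ep^2=0$, whose two-form is $\omega+\ep L_X\omega+d\ep\wedge\iota_X\omega$. Hence {\em $X$ is the hamiltonian vector field of $H$ provided the extended families have two-form}
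\begin{equation}\label{criterion}
\omega-d\ep\wedge dH .
\end{equation}

\section{Spectral Sheaves and Higgs Bundles}\label{sheaves}
In this section we show that a framed spectral sheaf is the cokernel of its characteristic matrix.

\subsection{CM Spectral Sheaves}
\begin{defn}[{\cite[Definition 4.6]{BN1}}]
The stack $\CM_n(E,T)$ classifies flat families of coherent sheaves $\cF$ of pure dimension one on $\Enatbar$, with an isomorphism $\phi:\cF|_{\Ei}\to T$, such that on each fiber over the base
\begin{enumerate}
\item[(i)] $W=p_*\cF(-\Ei)$ belongs to $\Bun_n^{ss}(E)$, and
\item[(ii)] $\deg p_*\cF(m\Ei)=(m+1)\deg T$ for $m\gg0$.
\end{enumerate}
\end{defn}

\begin{lemma}\label{vanishing}
Condition {\rm(ii)} may be replaced by $R^1p_*\cF(-\Ei)=0$. In a family this vanishing persists, $\cF(-\Ei)\to\cF$ is injective, and $W$ is a vector bundle compatible with base change.
\end{lemma}

\begin{proof}
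First let $R=\C$. Since $\cF$ is pure and $T$ has finite length, $\cF(-\Ei)\to\cF$ is injective. The support of $\cF$ misses $\Ei$ over $U$, hence is finite over $U$, so $R^1p_*\cF(-\Ei)$ has finite length $\ell$. On $E$ we have $\deg=\chi$, so (i) gives $\chi(\cF(-\Ei))=-\ell$. For $m\gg0$, then,
$$\deg p_*\cF(m\Ei)=\chi(\cF(m\Ei))=(m+1)\deg T-\ell,$$
and (ii) says that $\ell=0$.

In a family, injectivity follows from the fiberwise criterion. Locally on $E$, a two-term \v Cech complex of $R$-flat modules computes $Rp_*\cF(-\Ei)$. Its cokernel is coherent and zero on each fiber, hence zero. Its kernel $W$ is therefore $R$-flat and compatible with base change, and so it is locally free.
\end{proof}

\subsection{The Characteristic Matrix}
\begin{construction}\label{push}
Given $(\cF,\phi)$, put $W'=p_*\cF$. By Lemma \ref{vanishing} we have an exact sequence
$$0\to W\xrightarrow{\ \iota\ }W'\xrightarrow{\ \phi\ }T\to0 .$$
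Let $j:W'\to W'(*\Sigma)=W(*\Sigma)$ be the localization map, and let $u:T\to W(*\Sigma)/W$ be the map it induces. Then $(j,\phi)$ identifies
\begin{equation}\label{Wprime}
W'=\{(w,\tau)\in W(*\Sigma)\oplus T\;:\; w\bmod W=u\tau\},
\end{equation}
since both sides are extensions of $T$ by $W$.

Multiplication by a fiber coordinate $t=\kappa+c$ is a locally defined map $a_t:W\to W'$. Put $v=\phi\, a_t$, which does not depend on $t$, and let $\eta$ be multiplication by $\kappa$ on $W|_U$. In terms of \eqref{Wprime},
\begin{equation}\label{at}
\iota=(1,0),\qquad a_t=(\eta+c,\,v).
\end{equation}
Equation \eqref{moment} says precisely that $(\eta+c,v)$ takes values in \eqref{Wprime}. So $(W,\eta,u,v)$ is a framed Higgs bundle.
\end{construction}

This is the map of \cite[Theorem 4.11]{BN1}. Note that it is local on $E$. More precisely, it commutes with flat base change on $E$, such as passage to a formal disc.

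\begin{thm}\label{iso}
Construction \ref{push} is an isomorphism $\CM_n(E,T)\to\HCM_n(E,T)$.
\end{thm}

\begin{proof}
Given a family $(W,\eta,u,v)$, define $W'$, $\iota$ and $a_t$ by \eqref{Wprime} and \eqref{at}. The characteristic matrix
$$\delta=t\,\iota-a_t:\;p^*W(-\Ei)\longrightarrow p^*W'$$
is unchanged when a function on the base is added to $t$, so it is globally defined. Put $\cF=\coker\delta$. This is functorial and compatible with base change in $R$, and we show that it inverts Construction \ref{push}.

On each fiber over $\Spec R$, the map $\delta$ is generically the invertible matrix $\kappa-\eta$, and its source is torsion-free. Its target is $R$-flat. Hence $\delta$ is injective, and $\cF$ is $R$-flat with fibers of dimension at most one.

Using the generator $t^{-1}$ of $\Oo(-\Ei)$, we find $\delta|_{\Ei}=\iota$. The snake lemma gives an exact sequence $0\to\cF(-\Ei)\to\cF\to T\to0$, which frames $\cF$. Since $Rp_*\Oo(-\Ei)=0$, we have $Rp_*\cF=W'$, and therefore
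$$Rp_*\cF(-\Ei)=\ker(W'\twoheadrightarrow T)=W.$$
The fibers of $\cF$ are pure, because a subsheaf of finite length would give torsion in $W$. By Lemma \ref{vanishing}, $\cF$ lies in $\CM_n(E,T)$. The relation $t\iota=a_t$ holds in $\cF$, so Construction \ref{push} returns $(W,\eta,u,v)$.

Conversely, start from $(\cF,\phi)$. The difference $t_1-t_2$ of fiber coordinates is a well-defined meromorphic function on $\Enatbar\times_E\Enatbar$, and it resolves the diagonal:
$$0\to\Oo(-\Ei)\boxtimes\Oo(-\Ei)\xrightarrow{\ t_1-t_2\ }\Oo\to\Oo_\Delta\to0 .$$
Tensor with $\cF$ on the second factor. The sequence stays exact, as $\Oo_\Delta$ is flat over that factor. Now push forward to the first factor. By flat base change and the vanishing of $R^1p_*\cF(-\Ei)$, we obtain
$$0\to p^*W(-\Ei)\xrightarrow{\ \delta\ }p^*W'\to\cF\to0 .$$
Thus $\cF=\coker\delta$, and restriction to $\Ei$ shows that the framings agree.
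\end{proof}

\section{Flows on Spectral Sheaves}\label{flows}

\subsection{Tweaking Framed Sheaves}
Let $(\cF,\phi)$ be a family in $\CM_n(E,T)$. The sheaves $\cF/\cF(-m\Ei)$ are supported over $S$, so the completion of $\cF$ along $\Ei$ is a sum $\Fhat=\bigoplus_{x\in S}\Fhat_x$ of modules over the rings $R[[z,t_x^{-1}]]$. Adjoining $t_x$ gives a module $\cF_\cE=\bigoplus\Fhat_x[t_x]$ over the Laurent series $\cE$ along $\Ei$. The {\em CM algebroid} is $\End_\cE(\cF_\cE)$.

\begin{defn}[{\cite[Section 5.1]{BN1}}]
The {\em tweaking} of $(\cF,\phi)$ by $\xi\in\End_\cE(\cF_\cE)$ is the family over $R[\ep]$ obtained by regluing $\Fhat[\ep]$, with its framing, by $1+\ep\xi$. Explicitly,
\begin{equation}\label{tweak}
\begin{gathered}
\cF^\xi=\{m+\ep m'\;:\;m\in\cF,\ m'\in\cF(*\Ei),\ m'-\xi m\in\Fhat\},\\
\phi^\xi(m+\ep m')=\phi(m)+\ep\,\phi(m'-\xi m).
\end{gathered}
\end{equation}
\end{defn}

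The sheaf $\cF^\xi$ is the pullback of the extension $0\to\cF\to\cF(*\Ei)\to\cF_\cE/\Fhat\to0$ along $m\mapsto\xi m$. It is thus a flat first-order deformation, and $(\cF^\xi,\phi^\xi)$ depends $R$-linearly on $\xi$. If $\xi$ {\em vanishes along $\Ei$}, meaning that $\xi\Fhat\subset\Fhat(-\Ei)$, then \eqref{tweak} is the trivial deformation.

Fix $x\in S$. A polynomial $f\in\C[[z]][t_x]\subset\C((z))[\kappa]$ defines an element of the CM algebroid, acting by $f$ on the summand at $x$ and by zero on the others. The {\em framed CM hierarchy} \cite[Definition 5.9]{BN1} consists of the tweakings by the powers $t_x^i$.

Let $(W,\eta,u,v)$ correspond to $\cF$, and choose frames $e_y$ for $y\in\Sigma$. Write $f(\eta)\in\gl_n(R((z)))$ for the result of substituting the matrix of $\eta$ at $x$ for $\kappa$.

\begin{lemma}\label{local}
The framed Higgs bundle of $\cF^f$ equals $(W,\eta,u,v)[\ep]$ over $E\setminus x$. At $x$ it has the frame $e_x\gamma$, where $\gamma=1+\ep f(\eta)$. Its Higgs field and spins have the same matrices in this frame as $\eta,u,v$ have in $e_x$.
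\end{lemma}

\begin{proof}
Over $E\setminus x$, formula \eqref{tweak} gives $(\cF,\phi)[\ep]$. Now make the flat base change to the formal disc at $x$. There $f$ is regular off $\Ei$, so it acts on $\cF(*\Ei)$ itself. Formula \eqref{tweak} then says that
$$1+\ep f:\;(\cF,\phi)[\ep]\longrightarrow(\cF^f,\phi^f)$$
is an isomorphism of framed sheaves over the disc. Since Construction \ref{push} is local on $E$, it induces an isomorphism of the quadruples over the disc. On the punctured disc $\kappa$ acts as $\eta$, so this isomorphism sends $e_x$ to $e_x\gamma$.
\end{proof}

\subsection{Regluing and the Liouville Form}
We now let $d$ denote the differential of $R[\ep]$, in which $\ep\,d\ep=0$.

\begin{lemma}\label{parts}
Let $\eta\in\gl_n(R((z)))$, $\alpha\in\gl_n(\Omega^1_R((z)))$ and $h\in\C((z))[\kappa]$. Put
$$f=\partial h/\partial\kappa,\qquad\gamma=1+\ep f(\eta),\qquad H=\Res\Tr h(\eta).$$
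Then
$$\Res\Tr(\eta\,\alpha^\gamma)=\Res\Tr(\eta\,\alpha)-\ep\,dH+d\big(\ep\Res\Tr \eta f(\eta)\big).$$
\end{lemma}

\begin{proof}
Since $\gamma$ commutes with $\eta$, we have $\Tr(\eta\gamma^{-1}\alpha\gamma)=\Tr(\eta\alpha)$. Since $\gamma^{-1}d\gamma=d(\ep f(\eta))$, we have
$$\Tr(\eta\,\gamma^{-1}d\gamma)=d\big(\ep\Tr\eta f(\eta)\big)-\ep\Tr\big(f(\eta)\,d\eta\big).$$
Finally, $\Tr(f(\eta)\,d\eta)=d\Tr h(\eta)$ by cyclicity of the trace.
\end{proof}

In passing we obtain the description of Hitchin flows in \cite[Theorems 1.2 and 5.4]{BN1}, which is not used below. Let $C$ be a smooth projective curve, $z$ a coordinate at $x\in C$, and $\kappa$ the corresponding fiber coordinate on $T^*C$. Let $\Bun_n(C,\infty x)$ classify bundles with a formal frame at $x$.

\begin{corollary}\label{hitchin}
Let $h\in\C((z))[\kappa]$. On $T^*\Bun_n(C)$ and on $T^*\Bun_n(C,\infty x)$, the hamiltonian vector field of $\Res_x\Tr h(\eta)$ reglues the spectral sheaf along the fiber over $x$ by $1+\ep\,\partial h/\partial\kappa$.
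\end{corollary}

\begin{proof}
The Liouville form is $\Res_x\Tr(\eta\alpha_x)$, with $\nabla$ chosen over $C\setminus x$. The regluing keeps the bundle over $C\setminus x$ and replaces $e_x$ by $e_x\gamma$. Lemma \ref{parts} now gives \eqref{criterion}.
\end{proof}

As $C\setminus x$ is affine, every class in $H^1(T^*C,\Oo)=\bigoplus_{i\geq0}H^1(C,\mathcal T_C^{\otimes i})$ is represented by such a function $\partial h/\partial\kappa$.

\subsection{Framed Calogero-Moser Hierarchies}
\begin{thm}\label{main}
Identify $\CM_n(E,T)$ with $\HCM_n(E,T)$ by Theorem \ref{iso}.
\begin{enumerate}
\item For every $x\in S$ and $i\geq0$, the tweaking by $t_x^i$ is the hamiltonian vector field of $H_{i,x}$. These vector fields commute.
\item If $T$ is simple, then over any base $R$ the CM algebroid is the direct sum of $\bigoplus_{x\in S}R[t_x]$ and the endomorphisms vanishing along $\Ei$, which act trivially. Hence every tweaking along $\Ei$ is an $R$-linear combination of the hamiltonian vector fields of the $H_{i,x}$.
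\end{enumerate}
\end{thm}

\begin{proof}
(1) Take $h=t_x^{i+1}/(i+1)$, so that $f=t_x^i$ and $H=H_{i,x}$. Compute the form \eqref{liouville} of the tweaked family using the pullback of $\nabla$ over $U$, the frames $e_y$ for $y\neq x$, and the frame $e_x\gamma$. By Lemma \ref{local}, the only change is that $\alpha_x$ becomes $\alpha_x^\gamma$. By Lemma \ref{parts}, the new one-form is $\lambda-\ep\,dH_{i,x}$ plus an exact form. Its differential is $\omega-d\ep\wedge dH_{i,x}$, as required by \eqref{criterion}. The local matrices of $\eta$ do not change, so every $H_{j,y}$ is conserved and the flows commute.

(2) Put $w=t_x^{-1}$. The module $\Fhat_x$ is $w$-adically complete, $w$ acts injectively on it by Lemma \ref{vanishing}, and $\Fhat_x/w\Fhat_x\cong R$. So it is free of rank one over $R[[w]]$. The endomorphisms of $\Fhat_x[t_x]$ are therefore the scalars
$$R((w))=R[t_x]\oplus wR[[w]],$$
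and the second summand consists of those that vanish along $\Ei$. The last assertion follows from (1).
\end{proof}

\begin{remark}\label{vertical}
Nothing was assumed about the support of $\cF$. It may be singular or nonreduced, and it may contain fibers of $p$. The last case cannot be avoided: if $T=\Oo_b^k$ with $k>n$, then $u$ has a kernel, so $W'$ has torsion and every spectral curve contains the fiber over $b$. Such a component is invisible over the punctured disc. It needs no separate treatment here, because the isomorphism in Lemma \ref{local} is defined over the whole disc.
\end{remark}

\end{document}
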